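\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{MainThm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\init}{\mathrm{in}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\title{Lifting Frobenius splittings by a colon formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knutson proved that suitable Frobenius splittings pass from an ideal to the link and deletion of a geometric vertex decomposition. De Negri, Gorla, Klein, Rajchgot, and Seccia proved that, under a divisibility hypothesis, one can also pass in the opposite direction. We give a short, self-contained proof of their theorem. The ideal is recovered from its link $C$ and deletion $N$ as a colon ideal $(vC+N):u$, and the theorem then follows from two one-line rules for moving compatible ideals between near-splittings. No Gr\"obner basis, associated prime, or liaison isomorphism is needed. The method also gives a necessary and sufficient condition for lifting when the divisibility hypothesis fails.
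\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hochster and Roberts \cite{HR74} on rings of invariants and of Mehta and Ramanathan \cite{MR85} on Schubert varieties, splittings of the Frobenius map have been a standard way to show that singularities are mild. A single explicit splitting can be compatible with many ideals, and all of them are then radical. It is therefore useful to be able to build splittings one variable at a time.

Let $\kappa$ be a perfect field of characteristic $p>0$, and let $S=R[y]$, where $R$ is a polynomial ring over $\kappa$. A geometric vertex decomposition, in the sense of Knutson, Miller, and Yong \cite{KMY09}, breaks the initial ideal $\init_y(I)$ of an ideal $I\subseteq S$ into a link $C$ and a deletion $N$, both generated in $R$. Knutson \cite[Theorem 2]{Knu09} showed that suitable splittings of the form $\varphi_f=\Tr(f^{p-1}\bullet)$ descend from $I$ to $\init_y(I)$, and hence to $C$ and $N$. De Negri, Gorla, Klein, Rajchgot, and Seccia \cite[Theorem 3.3]{DGKRS25} proved the following partial converse.

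\begin{MainThm}[Theorem \ref{thm:main}]
Suppose that $\init_y(I)=C\cap(N+(y))$. Let $g\in R$ be such that $\varphi_{yg}$ is a Frobenius splitting that compatibly splits $C$ and $N$. If some divisor $u$ of $g$ lies in $C$ and is a nonzerodivisor modulo $N$, then there is $r\in R$ such that $\varphi_{yg+r}$ is a Frobenius splitting that compatibly splits $I$.
\end{MainThm}

They also assume that the decomposition is nondegenerate, which we will not need, and they identify $yg+r$ modulo $N$, which we do in Theorem \ref{thm:main}.

The proof in \cite{DGKRS25} is the only earlier one that we know. It first constructs an isomorphism $C/N\to I/N$, adapted from work of Klein and Rajchgot \cite{KR21} on Gorenstein liaison. This step uses a reduced Gr\"obner basis, prime avoidance, and the fact that compatibly split ideals are radical. A trace computation then reduces the theorem to two containments, each verified by a case analysis of monomials. That the resulting map is a splitting is deduced from Knutson's theorem.

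The goal of this paper is a shorter proof. We choose $v=yu+s\in I$ with $s\in R$ and observe that
\[
I=(vC+N):u.
\]
We then let the map vary along with the ideal, through maps that need not be splittings. Taking the colon of a compatible ideal by $b$ removes a factor $b$ from the subscript of $\varphi$, and multiplying by $b$ inserts one. We remove $y$, insert $v$, and remove $u$:
\[
(\varphi_{yg};\ C,\,N)\ \longrightarrow\ (\varphi_{g};\ C,\,N)\ \longrightarrow\ (\varphi_{vg};\ vC+N)\ \longrightarrow\ (\varphi_{vg/u};\ I).
\]
The colon formula takes the place of the isomorphism, the first two arrows take the place of the case analyses, and a degree count takes the place of Knutson's theorem.

Several ingredients come from earlier work. The polynomial $vg/u$ is the one used in \cite{DGKRS25}, and the idea of moving $u$ and $v$ across the trace appears in the computation there. The equality $uI+N=vC+N$ behind the colon formula is the Klein--Rajchgot isomorphism with denominators cleared; ideals of the form $vC+N$ are familiar in liaison theory as basic double links \cite{GMN13}. Our two rules are variants of the standard facts that $\varphi_b$ is compatible with $(b)$ and that colons of compatible ideals are compatible; see \cite[Section 1.2]{BK05} and \cite[Sections 1 and 2]{Knu09}. Pandey and Tarasova \cite{PT22} use colon ideals in a related way to carry F-purity to linked ideals. What we add is the observation that the whole theorem follows formally from the colon formula and these rules.

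Structure of the paper: Section \ref{sect:background} fixes notation and proves the one standard fact about geometric vertex decomposition that we use. Section \ref{sect:proof} contains the proof of the main theorem, and Section \ref{sect:example} follows it through an example. In Section \ref{sect:beyond}, which is not needed for the main theorem, we determine which lifts work when $u$ is not assumed to divide $g$.

\section{Background and preliminaries}\label{sect:background}

Throughout, $\kappa$ is a perfect field of characteristic $p>0$, and
\[
S=\kappa[x_1,\ldots,x_n],\qquad y=x_n,\qquad R=\kappa[x_1,\ldots,x_{n-1}].
\]

\subsection{Frobenius splitting and the trace map}

Following \cite{Knu09}, a \newword{near-splitting} of $S$ is an additive map $\varphi\colon S\to S$ such that $\varphi(b^pw)=b\,\varphi(w)$ for all $b,w\in S$. It is a \newword{Frobenius splitting} if also $\varphi(1)=1$. An ideal $J$ is \newword{$\varphi$-compatible} if $\varphi(J)\subseteq J$. When $\varphi$ is a Frobenius splitting, one also says that $\varphi$ \newword{compatibly splits} $J$.

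\begin{defn}
The \newword{trace map} is the additive map $\Tr\colon S\to S$ given, for $\lambda\in\kappa$, by
\[
\Tr(\lambda x_1^{a_1}\cdots x_n^{a_n})=
\begin{cases}
\lambda^{1/p}\prod_{i=1}^n x_i^{(a_i+1)/p-1} & \text{if $p\mid a_i+1$ for all $i$,}\\
0 & \text{otherwise.}
\end{cases}
\]
For $a\in S$, we write $\varphi_a$ for the map $w\mapsto \Tr(a^{p-1}w)$.
\end{defn}

The formula shows that $\Tr$, and hence every $\varphi_a$, is a near-splitting. It also shows that $\Tr$ kills every polynomial of $y$-degree less than $p-1$.

\subsection{Geometric vertex decomposition}

For $0\neq w\in S=R[y]$ of $y$-degree $d$ and leading coefficient $a\in R$, set $\init_y(w)=ay^d$. For an ideal $I$, let $\init_y(I)$ be the ideal generated by the $\init_y(w)$ with $0\ne w\in I$. The \newword{link} and \newword{deletion} of $I$ are
\[
C=\init_y(I):y^\infty\qquad\text{and}\qquad N=(I\cap R)S.
\]
We have $C:y=C$ because $C$ is a saturation, and $N:y=N$ because $S/N$ is a polynomial ring in $y$. We say that $I$ has a \newword{geometric vertex decomposition} at $y$ if
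\begin{equation}\label{eq:gvd}
\init_y(I)=C\cap(N+(y)).
\end{equation}
The definition in \cite{DGKRS25} adds a condition on minimal primes, which we will not use.

Call an element of $S$ \newword{$y$-linear} if it has the form $ya+b$ with $a,b\in R$, where $a=0$ is allowed. The next lemma is standard (compare \cite[Lemma 2.6]{KR21}).

\begin{lem}\label{lem:linear}
Suppose that \eqref{eq:gvd} holds. Then the $y$-linear elements of $I$ generate $I$. Their coefficients of $y$ form the set $C\cap R$, which generates $C$.
\end{lem}

\begin{proof}
Let $C_d\subseteq R$ be the ideal of coefficients of $y^d$ in elements of $I$ of $y$-degree at most $d$. Then $C_0\subseteq C_1\subseteq\cdots$ and $\init_y(I)=\bigoplus_d C_dy^d$. Hence $C\cap R=\bigcup_d C_d$, and this set generates $C$. By \eqref{eq:gvd} we have $yC\subseteq\init_y(I)$, and so $C\cap R=C_1$. This proves the second assertion.

If $w\in I$ has $y$-degree $d\geq1$ and leading coefficient $a$, then $a\in C_d=C_1$, so some $ya+b$ with $b\in R$ lies in $I$. The element $w-y^{d-1}(ya+b)$ of $I$ has smaller $y$-degree, and the first assertion follows by induction.
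\end{proof}

\section{Proof of main theorem}\label{sect:proof}

We begin with the two rules.

\begin{lem}\label{lem:rules}
Let $a,b\in S$, and let $J$ and $J'$ be ideals of $S$.
\begin{enumerate}
\item If $J$ and $J'$ are $\varphi_a$-compatible, then $bJ+J'$ is $\varphi_{ab}$-compatible.
\item If $J$ is $\varphi_{ab}$-compatible, then $J:b$ is $\varphi_a$-compatible.
\end{enumerate}
\end{lem}

\begin{proof}
For every $w\in S$, we have $\varphi_{ab}(bw)=\Tr(b^pa^{p-1}w)=b\,\varphi_a(w)$.

\noindent\textbf{(1)} We get $\varphi_{ab}(bJ+J')=b\,\varphi_a(J)+\varphi_a(b^{p-1}J')\subseteq bJ+J'$.

\noindent\textbf{(2)} If $bw\in J$, then $b\,\varphi_a(w)=\varphi_{ab}(bw)\in J$.
\end{proof}

Next we recover $I$ from $C$ and $N$. Any two $y$-linear elements $ya+b$ and $yq+t$ of $I$ satisfy
\begin{equation}\label{eq:cross}
q(ya+b)\equiv a(yq+t)\pmod N,
\end{equation}
because the difference $qb-at$ of the two sides lies in $I\cap R$.

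\begin{prop}\label{prop:colon}
Suppose that \eqref{eq:gvd} holds. If $v=yu+s$ is a $y$-linear element of $I$ and $u$ is a nonzerodivisor modulo $N$, then $I=(vC+N):u$.
\end{prop}

\begin{proof}
Let $w=ya+b$ run through the $y$-linear elements of $I$. By Lemma \ref{lem:linear}, the elements $w$ generate $I$ and the elements $a$ generate $C$. By \eqref{eq:cross}, $uw\equiv va \pmod N$. Therefore $uI+N=vC+N$, and
\[
(vC+N):u=(uI+N):u=I+(N:u)=I+N=I.\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem 3.3]{DGKRS25}}]\label{thm:main}
Let $I$ be an ideal of $S$ whose link $C$ and deletion $N$ satisfy \eqref{eq:gvd}. Let $g\in R$ be such that $\varphi_{yg}$ is a Frobenius splitting that compatibly splits $C$ and $N$. Suppose that $u\in C$ divides $g$ and is a nonzerodivisor modulo $N$. Then there is $r\in R$ such that, for $f=yg+r$, the map $\varphi_f$ is a Frobenius splitting that compatibly splits $I$.

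Moreover, $f$ can be chosen so that $f\in I$ and $qf\equiv g(yq+t)\pmod N$ for every $y$-linear element $yq+t$ of $I$.
\end{thm}

\begin{proof}
Since $\varphi_{yg}(1)=1$, we have $g\neq0$, and so its divisor $u$ lies in $R$. By Lemma \ref{lem:linear}, there is $s\in R$ with $v=yu+s\in I$. Set $f=(g/u)v=yg+r$, where $r=sg/u\in R$. Then $f\in I$, and the final assertion is \eqref{eq:cross}. Since $f^{p-1}-(yg)^{p-1}$ has $y$-degree less than $p-1$, we have $\varphi_f(1)=\varphi_{yg}(1)=1$. Thus $\varphi_f$ is a Frobenius splitting.

We now apply Lemma \ref{lem:rules} three times.
\begin{itemize}
\item By Part (2), the ideals $C=C:y$ and $N=N:y$ are $\varphi_g$-compatible.
\item By Part (1), the ideal $vC+N$ is compatible with $\varphi_{vg}=\varphi_{uf}$.
\item By Part (2), the ideal $(vC+N):u$ is $\varphi_f$-compatible.
\end{itemize}
The last of these ideals is $I$, by Proposition \ref{prop:colon}.
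\end{proof}

\begin{rmk}
The statement in \cite{DGKRS25} ends by saying that $f$ represents $\psi(\overline g)$, where $\psi\colon C/N\to I/N$ is the isomorphism of \cite[Proposition 3.1]{DGKRS25}. To define $\psi$, one fixes a $y$-linear element $yq+t\in I$ with $q$ a nonzerodivisor modulo $N$, and takes $\psi(\overline c)$ to be the unique class $\overline w$ with $qw\equiv c(yq+t)\pmod N$. So that statement is exactly the final assertion of Theorem \ref{thm:main}.
\end{rmk}

\begin{rmk}
Because nondegeneracy was not used, Theorem \ref{thm:main} includes the case $C=S$, where one takes $u=1$. In \cite[Proposition 3.6]{DGKRS25}, this case has a separate proof.
\end{rmk}

\section{An example}\label{sect:example}

We follow the proof for the twisted cubic, with the data of \cite[Example 4.1]{DGKRS25}.

\begin{ex}
In $\kappa[x_0,x_1,x_2,x_3]$, take $y=x_3$ and $I=(d,w,v)$, where
\[
d=x_0x_2-x_1^2,\qquad w=x_0x_3-x_1x_2,\qquad v=x_1x_3-x_2^2.
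\]
Here $C=(x_0,x_1)$ and $N=(d)$, and for $g=x_1d$ both are compatibly split by $\varphi_{x_3g}$. Take $u=x_1$. The relation $x_0v=x_1w-x_2d$ gives
\[
vC+N=(x_0v,\,x_1v,\,d)=(x_1w,\,x_1v,\,d),
\]
and the colon of this ideal by $x_1$ is $I$. The proof passes through the subscripts
\[
x_3x_1d,\qquad x_1d,\qquad vx_1d,\qquad vd,
\]
and concludes that $\varphi_{vd}$ compatibly splits $I$. The two middle maps send $1$ to $0$ for degree reasons. This is why Lemma \ref{lem:rules} is stated for near-splittings.
\end{ex}

\section{Lifting without the divisibility hypothesis}\label{sect:beyond}

The hypothesis $u\mid g$ cannot simply be omitted \cite[Example 3.4]{DGKRS25}. On the other hand, \cite[Section 5]{DGKRS25} gives lifts for double determinantal ideals where it fails, and asks for a refinement of the main theorem that explains them. In our proof, divisibility serves only to make $uf=vg$. We now determine how far $uf$ and $vg$ may differ. Write $N^{[p]}$ for the ideal generated by the $p$-th powers of the elements of $N$.

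\begin{thm}\label{thm:criterion}
Suppose that \eqref{eq:gvd} holds, that $g\in R$, and that $\varphi_{yg}$ is a Frobenius splitting that compatibly splits $C$ and $N$. Let $v=yu+s$ be a $y$-linear element of $I$ with $u$ a nonzerodivisor modulo $N$. For $r\in R$, set $f=yg+r$ and $e=uf-vg=ur-sg$. Then $\varphi_f$ is a Frobenius splitting, and it compatibly splits $I$ if and only if
\begin{equation}\label{eq:criterion}
e^kg^{p-1-k}\in N^{[p]}\qquad\text{for } 1\leq k\leq p-1.
\end{equation}
\end{thm}

\begin{proof}
As in the proof of Theorem \ref{thm:main}, $\varphi_f(1)=1$ and $vC+N$ is $\varphi_{vg}$-compatible.

Assume \eqref{eq:criterion}. Expanding $(vg+e)^{p-1}$ shows that $(uf)^{p-1}-(vg)^{p-1}\in N^{[p]}$. Since $\Tr(N^{[p]})\subseteq N$, the map $\varphi_{uf}-\varphi_{vg}$ takes values in $N$. Hence $vC+N$ is $\varphi_{uf}$-compatible, and $I=(vC+N):u$ is $\varphi_f$-compatible by Lemma \ref{lem:rules}(2).

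Conversely, assume that $\varphi_f(I)\subseteq I$. Fix $1\leq k\leq p-1$ and set $z=e^kg^{p-1-k}\in R$. The polynomial $f^{p-1}v^k$ has $y$-degree at most $2p-2$. Since $\binom{p-1}{j}=(-1)^j$ in $\kappa$, its coefficient of $y^{p-1}$ is
\[
\sum_{j=0}^k\binom kj u^js^{k-j}(-r)^jg^{p-1-j}=g^{p-1-k}(sg-ur)^k=(-1)^kz.
\]
Thus, for every $c\in R$,
\[
\Tr(y^{p-1}cz)=(-1)^k\varphi_f(cv^k)\in I\cap R\subseteq N.
\]
We finish with the argument behind Fedder's criterion \cite{Fed83}. Write $z=\sum_m z_m^p\,m$ with $z_m\in R$, where $m$ runs through the monomials of $R$ whose exponents are all less than $p$. For $c=(x_1\cdots x_{n-1})^{p-1}/m$, we have $\Tr(y^{p-1}cz)=z_m$. So every $z_m$ lies in $N$, and $z\in N^{[p]}$.
\end{proof}

Condition \eqref{eq:criterion} holds when $e=0$, which is the situation of Theorem \ref{thm:main}. It also holds whenever some $d\in N$ satisfies $d\mid g$ and $d^2\mid e$. This accounts for the lifting step worked out in \cite[Example 5.4]{DGKRS25}.

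\begin{ex}
In that example the variables are $x_{ij},y_{ij},z_{ij}$ with $1\leq i,j\leq 2$, and the ideal $I$ is generated by the $2$-minors of the two matrices
\[
\begin{pmatrix}x_{11}&x_{12}&y_{11}&y_{12}&z_{11}\\ x_{21}&x_{22}&y_{21}&y_{22}&z_{21}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}x_{11}&x_{21}&y_{11}&y_{21}&z_{11}\\ x_{12}&x_{22}&y_{12}&y_{22}&z_{12}\end{pmatrix}.
\]
The decomposition is taken at $z_{12}$, and the deletion $N$ is a prime ideal generated by quadrics. One is given a splitting $\varphi_{z_{12}g}$, compatible with the link and deletion, in which $g=h\Delta$ with $\Delta=x_{12}y_{21}-x_{22}y_{11}$ and with $h$ divisible by $d=y_{11}y_{22}-y_{12}y_{21}\in N$. The lift replaces $z_{12}\Delta$ by
\[
\Delta'=x_{12}(y_{21}z_{12}-y_{22}z_{11})-x_{22}(y_{11}z_{12}-y_{12}z_{11}),
\]
so that $f=h\Delta'$. Take $u=y_{11}$ and $v=y_{11}z_{12}-y_{12}z_{11}$. Then
\[
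e=h(u\Delta'-v\Delta)=-x_{12}z_{11}\,h\,d
\]
is divisible by $d^2$. By Theorem \ref{thm:criterion}, $\varphi_f$ compatibly splits $I$.
\end{ex}

We have not carried out the corresponding verification at every step for every double determinantal ideal. It would be interesting to have a uniform formula for the error term $e$ in that family.

\end{document}
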